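# Heavy tails widen the computational gap in robust sparse mean estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Diakonikolas, Kane, Lee and Pensia estimate a $k$-sparse mean in $\mathbb R^d$ to error $O(\sqrt\epsilon)$, in polynomial time, from $O(k^2\log d/\epsilon)$ samples of which an $\epsilon$ fraction are corrupted. They assume bounded covariance and bounded coordinate fourth moments. The second assumption is statistically unnecessary. We show that, in the statistical query model, it cannot be dropped. Under bounded covariance alone, polynomially many queries at sample size $k^{2+c}/\epsilon$ cannot achieve error below $k^c\sqrt\epsilon$, for an absolute constant $c>0$.

We also give the corresponding algorithms. With any $q\in(2,4]$ coordinate moments, a polynomial-time estimator attains the minimax sub-Gaussian rate of the bounded-covariance class after $O(k^{q/(q-2)}\log d)$ samples. A second lower bound matches this exponent at $q=4$, and matches it within a factor of two for every $q$. With covariance alone, we obtain a polynomial-time estimator whose sample size is logarithmic in $d$.

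## 1. Results

Let $\|x\|_{2,k}$ be the Euclidean norm of the $k$ largest entries of $x$ in absolute value. An *$\epsilon$-corrupted sample* from $P$ is an i.i.d. sample of size $n$ in which an adversary, having seen it, replaces at most $\epsilon n$ points. We estimate the mean $\mu$ of $P$ in $\|\cdot\|_{2,k}$, with failure probability $\tau\le 1/2$. If $\mu$ is $k$-sparse, hard thresholding gives the same guarantee in $\ell_2$, up to a factor 3.

### Previous work

Suppose $\mathrm{Cov}(P)\preceq I$ and the target error is $O(\sqrt\epsilon)$.

- Without computational constraints, the sample complexity is $\Theta((k\log(ed/k)+\log(1/\tau))/\epsilon)$ [De, PBR, LM19].
- The best polynomial-time bound I know is $O((k^2\log d+\log(1/\tau))/\epsilon)$ [DKLP]. It also assumes $\mathbb E(X_j-\mu_j)^4=O(1)$ for all $j$. The recent faster algorithms of [IP] keep this assumption.
- Roughly $k^2$ samples suffice for Gaussians [BDLS]. Statistical query bounds [DKS] and average-case reductions [BB] indicate that they are necessary. I know of no lower bound above $k^2$ at constant $\epsilon$.

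This left open whether the Gaussian threshold $k^2$ is also the threshold under bounded covariance alone. In the dense problem, heavy tails cause no such computational loss [Ho, DKP].

### The main theorem

We use the standard statistical query (SQ) model [FGRVX]. The algorithm adaptively queries functions $f$ with values in $[0,1]$. If $f$ has mean $\bar f$, the oracle $\mathrm{VSTAT}(n)$ returns any number within $\max\{1/n,\sqrt{\bar f(1-\bar f)/n}\}$ of $\bar f$. The parameter $n$ represents sample size, and the number of queries represents time.

**Theorem 1.** There are absolute constants $c,C>0$ such that the following holds for all large $k$, for $d=k^C$, and for all $\epsilon\in(0,1/2)$. Consider any algorithm making at most $d^{c\log\log d}$ queries to $\mathrm{VSTAT}(k^{2+c}/\epsilon)$. There are distributions $P,O$ on $\mathbb R^d$ and a valid oracle for $(1-\epsilon)P+\epsilon O$ such that:

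1. $P$ has a $k$-sparse mean $\mu$ and $\mathrm{Cov}(P)\preceq I$;
2. $\mathbb E_P\langle w,X-\mu\rangle^4\le k/\epsilon$ for all unit vectors $w$;
3. with probability at least $4/5$, the output satisfies $\|\hat\mu-\mu\|_{2,k}\ge k^c\sqrt\epsilon$.

Thus, at constant $\epsilon$, heavy tails polynomially increase the sample size needed by efficient SQ algorithms, although they leave the statistical sample complexity unchanged.

The conclusion survives slightly stronger moment assumptions. If $\epsilon\ge1/k$, Hölder's inequality gives $\mathbb E|\langle w,X-\mu\rangle|^{2+c}\le k^c$. After dividing $X$ by $k^{c/2}$, these moments are at most 1 in every direction, and the error is still at least $k^{c/2}\sqrt\epsilon$.

### What can be achieved

**Theorem 2.** There are absolute constants $C,\epsilon_0>0$ such that the following holds. Let $\epsilon\le\epsilon_0$ and $\mathrm{Cov}(P)\preceq I$. In each case below, a $\mathrm{poly}(n,d)$-time algorithm, given the parameters and an $\epsilon$-corrupted sample, achieves $\|\hat\mu-\mu\|_{2,k}\le C\sqrt\epsilon$ with probability at least $1-\tau$.

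(a) For some $q\in(2,4]$ and $\nu\ge1$, we have $\mathbb E|X_j-\mu_j|^q\le\nu^q$ for all $j$, and
$$n\ge C\left((\nu^2k)^{q/(q-2)}\log(2d)+\frac{k\log(ed/k)+\log(1/\tau)}{\epsilon}\right).$$

(b) Nothing further is assumed about $P$, and
$$n\ge C\,\frac{e^{3\sqrt k}\log(2d)+\log(1/\tau)}{\epsilon}.$$

Part (a) improves on [DKLP] even at $q=4$, because $k^2$ is no longer divided by $\epsilon$. By enlarging $\epsilon$ when necessary, it gives the rate
$$O\left(\sqrt\epsilon+\sqrt{\frac{k\log(ed/k)+\log(1/\tau)}n}\right)$$
once $n\gtrsim(\nu^2k)^{q/(q-2)}\log(2d)+\log(1/\tau)$. The computational cost is therefore only a minimum sample size. The next theorem shows that its exponent must exceed 2 for every $q<4$, and must diverge like $1/(q-2)$.

**Theorem 3.** Fix $q\in(2,4]$ and $\kappa<1+\frac{q}{2(q-2)}$. There is $\zeta>0$ such that, for all large $k$ and $d=k^3$, some $\epsilon=k^{-\Theta(1)}$ has the following property. Every algorithm making at most $2^{k^\zeta}$ queries to $\mathrm{VSTAT}(k^\zeta(k^\kappa+k/\epsilon))$ has error at least $k^{\zeta/3}\sqrt\epsilon$, with probability at least $4/5$, on some input $(1-\epsilon)P+\epsilon O$. Here $P$ has a $k$-sparse mean, covariance at most $I$, and satisfies the moment condition of Theorem 2(a) with $\nu=3$.

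**Scope.** The lower bounds are asymptotic and concern the SQ model. I have not optimized constants: the proof of Theorem 1 gives sample exponent $2+10^{-5}$. I do not determine the exact dependence on $k$ under bounded covariance alone. In particular, whether $\mathrm{poly}(k)\log d$ samples suffice in polynomial time remains open.

Below, $C$ denotes an absolute constant that may change from line to line.

## 2. Two tools for lower bounds

The first is a version of the correlation argument of [FGRVX].

**Lemma 4.** Let $s,s'$ be independent copies of a random secret from a finite set. Let $D_s$ have density $L_s\in L^2(D_0)$ with respect to $D_0$, and put $\mathcal C(s,s')=\mathbb E_0[L_sL_{s'}]-1$. Suppose
$$\mathbb E\big[|\mathcal C|\,\mathbf 1\{|\mathcal C|>\gamma\}\big]\le\gamma\delta^2 .$$
Let $\mu_s$ be $k$-sparse vectors of norm at least $\rho$, and suppose the supports of $\mu_s$ and $\mu_{s'}$ intersect with probability at most $1/100$.

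If an algorithm makes at most $1/(20\delta)$ queries to $\mathrm{VSTAT}(n)$, where $n\le1/(4\gamma)$, then for some $s$ and some valid oracle for $D_s$ it has $\|\hat\mu-\mu_s\|_{2,k}\ge\rho/2$ with probability at least $4/5$.

*Proof.* Fix a query $f$. Put $\Delta_s=\mathbb E_sf-\mathbb E_0f$ and $v_s=\mathbb E_sf\,(1-\mathbb E_sf)$, and define $v_0$ likewise. Suppose the set $A=\{s:\Delta_s>\sqrt{2\gamma v_0}\}$ has probability $a>0$. Since $\mathrm{Var}_0f\le v_0$, Cauchy–Schwarz gives
$$a\sqrt{2\gamma v_0}<\mathbb E[\mathbf 1_A\Delta_s]\le\sqrt{v_0\,\mathbb E[\mathbf 1_A(s)\mathbf 1_A(s')\,\mathcal C]}\le\sqrt{v_0\gamma(a^2+\delta^2)}.$$
Hence $a<\delta$. The same holds for $-\Delta_s$. So, outside a set of secrets of probability $2\delta$,
$$\Delta_s^2\le2\gamma v_0\le 2\gamma(v_s+|\Delta_s|)\le\max\{v_s,|\Delta_s|\}/n.$$
For these secrets, $\mathbb E_0f$ is a valid answer.

Let the oracle give this answer whenever it is valid. Fix the algorithm's randomness. With probability at least $9/10$ over $s$, the output equals one fixed vector $\hat\mu_0$. This vector cannot be at distance less than $\rho/2$ from two means with disjoint supports. So it is that close to $\mu_s$ with probability at most $\sqrt{1/100}$. Averaging finishes the proof. ∎

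Call a distribution on $\mathbb R^t$ *$\eta$-flat* if it has mean zero and is a finite mixture of Gaussians $N(a,I+\Delta)$ with
$$\|\Delta\|_{\rm op}\le\tfrac12,\qquad |\Delta_{ij}|\le\eta,\qquad a_i^2\le\eta\quad\text{for all }i,j.$$
Coordinate marginals of an $\eta$-flat distribution are $\eta$-flat.

**Lemma 5.** Take two $\eta$-flat distributions on $\mathbb R^t$, with covariances $I+\Gamma$ and $I+\Gamma'$. Let $L,L'$ be their densities with respect to $N(0,I)$. Then, under $N(0,I)$,
$$0\le\mathbb E[LL']\le\exp(t^2\eta^2+2t\eta).\tag{1}$$
If $t\eta\le1/8$, then also
$$\big|\mathbb E[LL']-1-\tfrac12\langle\Gamma,\Gamma'\rangle\big|\le2(4t\eta)^3.\tag{2}$$

*Proof.* The density of one component has squared $L^2$ norm
$$\det(I-\Delta^2)^{-1/2}\exp\big(a^\top(I-\Delta)^{-1}a\big)\le\exp(\|\Delta\|_F^2+2\|a\|^2).$$
The triangle inequality and Cauchy–Schwarz give (1).

The Hermite generating function $F(y)=\mathbb E\,e^{\langle y,Y\rangle-\|y\|^2/2}$ of the first distribution is the corresponding mixture of the functions $e^{\langle y,a\rangle+y^\top\Delta y/2}$. Define $F'$ similarly. Parseval's identity gives
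$$\mathbb E[LL']=\sum_{r\ge0}\frac1{r!}\langle\nabla^rF(0),\nabla^rF'(0)\rangle .$$
The terms $r=0,1,2$ are $1$, $0$ and $\frac12\langle\Gamma,\Gamma'\rangle$.

For each component, an $r$th derivative at zero is a sum over partitions of $[r]$ into singletons and pairs. Each summand has magnitude at most $\eta^{r/2}$. There are $\sum_i\binom r{2i}(2i-1)!!\le2^r\sqrt{r!}$ such partitions. So term $r$ has magnitude at most $(4t\eta)^r$. Summing over $r\ge3$ gives (2). ∎

## 3. Proof of Theorem 1

Let $h$ be a large integer, and set
$$Q=2^{12},\quad b=Qh,\quad m=Qb/2,\quad k=Q^m,\quad p=Q^{-b},\quad\lambda=2^{10h},\quad\eta=\frac{2^{36h}(Q\sqrt e)^b}{k}.$$
Since $\log_2k=12\cdot2^{23}h$, we have $\eta\le k^{-0.99}$ and $\lambda,\,1/p\le k^{0.01}$.

It suffices to treat these values of $k$. Consecutive values differ by a constant factor, and we can pad with zero coordinates.

**Overview.** Coordinates are indexed by words. Each sample is nonzero only on words matching a random pattern of $b$ letters. Two words that agree on a $2/Q$ fraction of positions are nonzero together $2^b$ times more often than under independence. Their empirical covariance therefore has $2^b$ times the usual variance.

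Such pairs form roughly a $(\sqrt e/2)^b$ fraction of the pairs in the hidden support. Placing the entire signal on them changes the squared signal-to-noise ratio of a pair by a factor $(4/e)^b/2^b=(2/e)^b$, a negative power of $k$.

An algorithm could undo this loss by discarding the patterns that carry no signal. We make those patterns depend on a hidden partition, for which there are $d^{\Theta(\log\log d)}$ choices.

### 3.1 An almost rank-one matrix supported on atypical pairs

Let $\phi$ be the positive constant unit vector indexed by $[Q]^{m-b}$.

**Lemma 6.** There is a symmetric matrix $K$ indexed by $[Q]^{m-b}$ such that:

1. $K_{J,J'}=0$ whenever $J,J'$ agree in more than $h$ places;
2. $|K_{J,J'}|\le2^{25h}(Q\sqrt e)^b/k$;
3. $\|K-\phi\phi^\top\|_{\rm op}\le1/(2\lambda)$.

*Proof.* Put $\beta=1/(Q-1)$. Let $A$ be the $Q\times Q$ matrix with zero diagonal and all other entries $\beta$. Let $\Pi$ have all entries $1/Q$. Define
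$$K=\sum_{T\subseteq[m-b],\ |T|\le h}(\Pi-A)^{\otimes T}\otimes A^{\otimes T^c}.$$
Property 1 holds because $A$ has zero diagonal.

The sum has at most $(em/h)^h\le2^{25h}$ terms. Every entry of $A$ and of $\Pi-A$ has magnitude at most $\beta$. Moreover,
$$\beta^{m-b}=Q^{b-m}(1+\beta)^{m-b}\le Q^be^{b/2}/k.$$
This proves property 2.

On constant vectors, $A$ and $\Pi-A$ act as $1$ and $0$. On zero-sum vectors, they act as $-\beta$ and $\beta$. So on tensors with $r$ zero-sum factors and all other factors constant, $K$ has eigenvalue
$$(-\beta)^r\sum_{i\le h}(-1)^i\binom ri.$$
This is $1$ for $r=0$ and $0$ for $1\le r\le h$. For $r>h$ its magnitude is at most $(2\beta)^r\le2^{-10(h+1)}$. This proves property 3. ∎

### 3.2 The distributions

The coordinates are pairs $(x,u)\in[Q]^{Qm}\times[k^2]$, so $d=k^{Q+2}$. We call $x$ a *word*, and call the elements of $[Qm]$ *positions*.

A *pattern* $z=((a_i,y_i))_{i\le b}$ consists of $b$ independent uniform elements of $[Qm]\times[Q]$. Coordinate $(x,u)$ is *active* if $x_{a_i}=y_i$ for all $i$. Every coordinate is active with probability $p$.

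A *secret* $s=(\pi,u)$ consists of two independent, uniformly random objects:

- a map $\pi:[Qm]\to[m]$ whose fibres, called *classes*, all have size $Q$;
- a function $u:[Q]^m\to[k^2]$.

Its support is the $k$-element set
$$S=\{(J\circ\pi,\,u(J)):J\in[Q]^m\}.$$

A pattern is *rainbow* for $\pi$ if $\pi(a_1),\dots,\pi(a_b)$ are distinct. This has probability
$$\alpha\ge(1-b/m)^b=(1-2/Q)^{Qh}\ge2^{-3h}.$$
A rainbow pattern fixes $b$ letters of $J$. The active coordinates of $S$ are then indexed by the remaining letters, that is, by $[Q]^{m-b}$. There are $kp$ of them.

A *basic sample* is a pair $(z,G)$, where $z$ is a pattern and $G\in\mathbb R^d$.

- Under the null, $G\sim N(0,I)$ independently of $z$.
- Under $s$, draw a hidden label $B$ independently of $z$. It equals $1$ with probability $\lambda/(1+\lambda)$, and $-\lambda$ otherwise. If $z$ is rainbow, the restriction of $G$ to the active coordinates of $S$ has law
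$$N\big(B\phi,\ I+\lambda(K-\phi\phi^\top)\big).\tag{3}$$
 All other entries are independent standard normals. If $z$ is not rainbow, $G\sim N(0,I)$.

We have $\mathbb EB=0$ and $\mathbb EB^2=\lambda$. By Lemma 6, the mixture (3) over $B$ is $\eta$-flat. Its covariance is $I+\lambda K$, where $\lambda K$ has zero diagonal and entries of magnitude at most $\eta$.

Let $V(z,G)$ equal $p^{-1/2}G$ on the active coordinates and zero elsewhere.

An *observation* consists of $\lambda$ independent slots. Each slot is empty with probability $1-\epsilon$, and otherwise holds a basic sample. Write $D_0$ and $D_s$ for the laws of an observation. The data point is
$$X=(3\epsilon\lambda)^{-1/2}\sum_{\text{occupied slots}}V(z,G).$$
Every query about $X$ is a query about the observation, so it suffices to apply Lemma 4 to $D_0$ and $D_s$.

### 3.3 The instance is valid

**Lemma 7.** Under $D_s$, the law of $X$ has the form $(1-\epsilon)P_s+\epsilon O_s$. Here $P_s$ satisfies conditions 1 and 2 of Theorem 1. Its mean $\mu_s$ has support $S$ and norm at least $2^{2h}\sqrt\epsilon/4$.

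*Proof.* Let $P_s$ be the law of $X$ conditioned on no occupied slot having label $-\lambda$. This event has probability at least $1-\lambda\epsilon/(1+\lambda)\ge1-\epsilon$, which gives the decomposition. After conditioning, the slots are still independent. Each is occupied with probability $\epsilon'\in[\epsilon/2,\epsilon]$, and then has label $1$.

Consider a basic sample with label $1$. For a coordinate in $S$, the probability that it is active and the pattern is rainbow equals $\alpha p$. So its mean in $V$ is
$$\alpha p\cdot p^{-1/2}(kp)^{-1/2}=\alpha/\sqrt k.$$
All other coordinates have mean zero. Hence
$$\|\mu_s\|_2=\frac{\lambda\epsilon'\alpha}{\sqrt{3\epsilon\lambda}}\ge\frac{\alpha\sqrt{\epsilon\lambda}}4\ge\frac{2^{2h}\sqrt\epsilon}4 .$$

Given $z$ and $B=1$, the vector $G$ is Gaussian with $\mathbb E\,GG^\top\preceq\frac52I$. Fix a unit vector $w$, and put $\sigma_z^2=p^{-1}\sum_{i\text{ active}}w_i^2$. Then $\mathbb E\sigma_z^2=1$ and $\sigma_z^2\le1/p$. Therefore
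$$\mathbb E\langle w,V\rangle^2\le\tfrac52,\qquad \mathbb E\langle w,V\rangle^4\le3\left(\tfrac52\right)^2\mathbb E\sigma_z^4\le19/p.$$
Summing over the independent slots gives $\mathrm{Var}\langle w,X\rangle\le5/6$, and
$$\mathbb E\langle w,X-\mu_s\rangle^4\le3+\frac{16\lambda\epsilon\cdot19/p}{9\epsilon^2\lambda^2}\le\frac k\epsilon.\qquad∎$$

### 3.4 Two secrets rarely use the same pattern

Call $\pi,\pi'$ *transverse* if the map $a\mapsto(\pi(a),\pi'(a))$ becomes injective after deleting at most $h$ positions.

**Lemma 8.** Independent $\pi,\pi'$ are transverse except with probability $h^{-\Omega(h)}$.

*Proof.* Take a maximal family of disjoint pairs of positions such that each pair lies in one class of $\pi$ and in one class of $\pi'$. Deleting these positions makes the map injective. So if $\pi,\pi'$ are not transverse, there are at least $\ell=\lceil h/2\rceil$ such pairs.

Given $\pi$, there are at most $(emQ^2/\ell)^\ell$ families of $\ell$ disjoint pairs lying within its classes. Fix one, and reveal $\pi'$ pair by pair. Each pair falls in a single $\pi'$-class with conditional probability at most $Q/(Qm-2\ell)\le2/m$. The union bound is $(2eQ^2/\ell)^\ell$. ∎

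We use Brègman's theorem [Br]: a simple bipartite graph with positive left degrees $r_i$ has at most $\prod_i(r_i!)^{1/r_i}$ perfect matchings.

**Lemma 9.** Let $\pi,\pi'$ be transverse. Let $x,x'$ be words that are constant on the classes of both partitions, and that agree in at most $Q(b+h)$ positions. Then
$$\Pr_z\big[x,x'\text{ are active, and }z\text{ is rainbow for both }\pi,\pi'\big]\le e\sqrt b\;2^{59h}\left(\frac2{e^2Q^2}\right)^b.$$

*Proof.* The agreement set $F$ of $x,x'$ is a union of at most $b+h$ classes of $\pi$, and likewise of $\pi'$. On the event in question, $\{a_1,\dots,a_b\}$ is a $b$-subset of $F$ that meets every class of either partition at most once. The letters $y_i$ are determined by the $a_i$.

We count these subsets in three steps.

1. Choose the $b$ classes used in each partition. There are at most $\binom{b+h}h^2\le2^{50h}$ choices.
2. Choose which of the at most $h$ deleted positions are used. There are at most $2^h$ choices.
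3. View each undeleted position $a$ as an edge between $\pi(a)$ and $\pi'(a)$. The rest of the subset is a perfect matching between the chosen classes that are still unused. By transversality this graph is simple. It has degrees at most $Q$ and at most $b$ vertices on each side. Brègman's theorem allows at most $(Q!)^{b/Q}\le2^{8h}(Q/e)^b$ matchings.

The last inequality uses $r!\le e\sqrt r(r/e)^r$. Each subset has $b!$ orderings, and there are $(Q^2m)^b$ patterns. The probability is therefore at most
$$\frac{e\sqrt b\,(b/e)^b\,2^{59h}(Q/e)^b}{(Q^2m)^b}.$$
Substitute $b/m=2/Q$. ∎

### 3.5 The correlation bound

Take independent secrets $s,s'$, and let $t=|S\cap S'|$. Given $\pi,\pi'$, the variable $t$ is binomial, with at most $k$ trials and success probability $k^{-2}$. Hence
$$\Pr(t\ge1)\le1/k,\qquad\mathbb E[k^t\mid\pi,\pi']\le e.\tag{4}$$

Let $1+\chi$ be the inner product, under the null, of the two likelihood ratios for one basic sample. Independence of the slots gives
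$$\mathcal C(s,s')=(1+\epsilon\chi)^\lambda-1.$$

To bound $\chi$, condition on $z$. If $z$ fails to be rainbow for one of the secrets, the conditional inner product is 1. Otherwise, integrate out the coordinates on which only one likelihood ratio depends. What remains is the inner product for the two marginals on the active part of $S\cap S'$. Both marginals are $\eta$-flat.

*All pairs.* By (1) and $t\le k$,
$$0\le1+\chi\le\exp(t^2\eta^2+2t\eta)\le e^{t/\lambda}.$$
If $\chi\ge0$, convexity gives $\mathcal C\le\epsilon(1+\chi)^\lambda$. If $\chi<0$, then $|\mathcal C|\le\epsilon\lambda$. In both cases,
$$|\mathcal C|\le\epsilon\lambda e^t.\tag{5}$$

*Typical pairs.* Call $(s,s')$ typical if $t\le m$ and $\pi,\pi'$ are transverse. Apply (2) conditionally on $z$. Only pairs of distinct active coordinates in $S\cap S'$ contribute to $\langle\Gamma,\Gamma'\rangle$, and each contributes at most $\eta^2$ in magnitude.

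By Lemma 6(1), the words of a contributing pair agree on the $b$ classes fixed by $z$ and on at most $h$ other classes. So Lemma 9 applies. Averaging over $z$ gives
$$
\begin{aligned}
|\chi|&\le m^2\eta^2\,e\sqrt b\;2^{59h}\left(\frac2{e^2Q^2}\right)^b+2(4m\eta)^3\\
&\le em^2\sqrt b\;2^{131h}\left(\frac2e\right)^bk^{-2}+128m^3k^{-2.97}.
\end{aligned}
$$
Since $b=4096h$, we have $(2/e)^b\le2^{-1800h}$. Thus $|\chi|\le2^{-1600h}k^{-2}$ for large $h$, and
$$|\mathcal C|\le2\epsilon\lambda|\chi|\le\gamma:=\epsilon\,2^{-1500h}k^{-2}.$$

*Conclusion.* By (4), (5) and Lemma 8,
$$\mathbb E\big[|\mathcal C|\,\mathbf 1\{|\mathcal C|>\gamma\}\big]\le e\,\epsilon\lambda\big(h^{-\Omega(h)}+(e/k)^m\big).$$
We have $h=\Theta(\log d)$ and $\epsilon\lambda/\gamma\le k^3$. So the right side is at most $\gamma\delta^2$ for some $\delta=d^{-\Omega(\log\log d)}$.

Lemmas 4 and 7 now show that $d^{\Omega(\log\log d)}$ queries to $\mathrm{VSTAT}(2^{1500h}k^2/(4\epsilon))$ are needed to achieve error below $2^{2h}\sqrt\epsilon/8$. Since $2^h$ is a fixed positive power of $k$, Theorem 1 follows. ∎

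## 4. Proof of Theorem 3

We thin and rescale a sparse Gaussian mixture of the kind used in [DKS]. For small $\zeta>0$, set
$$\lambda=k^\zeta,\qquad a=k^{(1-10\zeta)/4},\qquad R=a^{2/(q-2)},\qquad\theta=R^{-q},\qquad\epsilon=\theta/\lambda.$$
Then $k/\epsilon\ge k^{1+(1-10\zeta)q/(2(q-2))}$. Choose $\zeta<1/10$ small enough that this is at least $k^\kappa$.

Let $S\subset[k]\times[k^2]$ be the graph of a uniformly random function, and let $\phi=\mathbf 1_S/\sqrt k$. Draw the label $B$ as in Section 3.2, with the present $\lambda$.

With probability $1-\theta$, put $X=0$. Otherwise put $X=RG/2$, where $G\sim N(aB\phi,I)$. Under the null, take $G\sim N(0,I)$ instead.

Let $P$ be the law of $X$ conditioned on avoiding the event $\{X\ne0,\ B=-\lambda\}$, which has probability at most $\epsilon$. Under $P$, the probability that $X\ne0$ lies in $[\theta/2,\theta]$. Consequently,
$$\mathbb E\,XX^\top\preceq\tfrac14\theta R^2(1+a^2)I\preceq I,\qquad\|X_j\|_{L^q}\le\tfrac32,\qquad\|\mu\|_2\ge\tfrac14\theta Ra=\tfrac14\sqrt{\lambda\epsilon}.$$
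In particular, the moment condition holds with $\nu=3$.

The mixture law of $G$ is $\eta$-flat with $\eta=\lambda^2a^2/k$, so $\eta^2=k^{-1-6\zeta}$. The overlap $t$ of two independent supports again satisfies (4).

If $t\le k^\zeta$, then (2) gives
$$|\mathcal C|\le18\,\theta t^2\eta^2\le\gamma:=18\,\epsilon k^{-1-3\zeta}.$$
For all $t$, (1) gives $|\mathcal C|\le e^t$. So larger overlaps contribute at most $e(e/k)^{k^\zeta}$ to $\mathbb E|\mathcal C|$.

Since $1/\gamma$ is polynomial in $k$, Lemma 4 applies to $2^{k^\zeta}$ queries at sample size
$$\frac{k^{1+3\zeta}}{72\epsilon}\ge k^\zeta(k^\kappa+k/\epsilon).$$
It gives error at least $k^{\zeta/2}\sqrt\epsilon/8\ge k^{\zeta/3}\sqrt\epsilon$. ∎

## 5. Proof of Theorem 2

We use the sparse PCA relaxation of [dAGJL], as in [BDLS, DKLP]:
$$\mathcal X=\Big\{M\succeq0:\ \mathrm{tr}M=1,\ \sum_{i,j}|M_{ij}|\le k\Big\},\qquad\|A\|_{\mathcal X}=\max_{M\in\mathcal X}|\langle A,M\rangle|.$$
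For every $k$-sparse unit vector $v$, we have $vv^\top\in\mathcal X$. Also
$$\|A\|_{\mathcal X}\le\min\Big\{\|A\|_{\rm op},\ k\max_{i,j}|A_{ij}|\Big\}.\tag{6}$$

### 5.1 Filtering

The following filter is standard [DKKLMS, ZJS]. We include its short analysis.

**Lemma 10.** Let $y_1,\dots,y_n\in\mathbb R^d$ and $\epsilon\le1/100$. Suppose some set $T$ of at least $(1-\epsilon)n$ points has empirical mean $\mu_T$ and empirical covariance $\Sigma_T$ with $\|\Sigma_T\|_{\mathcal X}\le C_0$. Given $C_0$, a polynomial-time algorithm finds $\hat\mu$ with $\|\hat\mu-\mu_T\|_{2,k}\le10\sqrt{C_0\epsilon}$.

*Proof.* Start with weights $w_i=1$. Let $\mu_w,\Sigma_w$ be the mean and covariance under the normalized weights. Repeat the following steps.

1. By semidefinite programming, find $M\in\mathcal X$ maximizing $\Lambda=\langle M,\Sigma_w\rangle$ to within $C_0$.
2. If $\Lambda\le10C_0$, output $\mu_w$.
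3. Otherwise put $r_i=(y_i-\mu_w)^\top M(y_i-\mu_w)$, and multiply each $w_i$ by $1-r_i/\max_{j:w_j>0}r_j$.

Each round sets a weight to zero, so there are at most $n$ rounds.

We claim that the weight removed from $T$ never exceeds the weight removed from its complement. While this holds, $\sum_{i\in T}w_i\ge(1-2\epsilon)n$. So the normalized weights and the uniform distribution on $T$ share a component of mass $1-2\epsilon$.

By the variance decomposition, a component of mass $1-\delta$ has mean within squared $M$-distance $\frac\delta{1-\delta}\langle M,\Sigma\rangle$ of the overall mean, where $\Sigma$ is the overall covariance. Hence, for every $M\in\mathcal X$,
$$(\mu_w-\mu_T)^\top M(\mu_w-\mu_T)\le8\epsilon\big(C_0+\langle M,\Sigma_w\rangle\big).\tag{7}$$
If $\Lambda>10C_0$, it follows that
$$\sum_{i\in T}w_ir_i\le n\big(C_0+8\epsilon(C_0+\Lambda)\big)\le\tfrac12(1-2\epsilon)n\Lambda\le\tfrac12\sum_iw_ir_i.$$
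So the claim persists. At termination $\|\Sigma_w\|_{\mathcal X}\le11C_0$, and (7) with $M=vv^\top$ gives the result. ∎

### 5.2 A good subset exists

**Lemma 11.** Let $Z_1,\dots,Z_n$ be independent copies of a centered vector $Z\in\mathbb R^D$, where $D\ge k$. Suppose
$$\|\mathbb E\,ZZ^\top\|_{\mathcal X}\le1,\qquad\|Z\|_\infty\le R,$$
and that every coordinate has fourth moment at most $R^2/k$. Suppose also that
$$n\ge kR^2\log(2D)+k\log(eD/k)/\epsilon.$$
Then, with probability at least $1-2e^{-\epsilon n}$, some set $T$ with $|T|\ge(1-C\epsilon)n$ satisfies
$$\Big\|\frac1n\sum_{i\in T}Z_iZ_i^\top\Big\|_{\mathcal X}\le C,\qquad\Big\|\frac1n\sum_{i\in T}Z_i\Big\|_{2,k}\le C\sqrt\epsilon.$$

*Proof.* We combine truncated empirical processes, as in [LM21], with the minimax step of [DKP].

Let $\xi_i$ be independent random signs. By Bernstein's inequality and a union bound, the largest entry in magnitude of $\frac1n\sum\xi_iZ_iZ_i^\top$ has expected magnitude at most
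$$C\left(\sqrt{\frac{R^2\log(2D)}{kn}}+\frac{R^2\log(2D)}n\right)\le\frac Ck.$$
Next let $W=\frac1n\sum\xi_iZ_i$ and $r=2\log(eD/k)$. Bernstein's inequality gives $\|W_j\|_{L^r}\le C(\sqrt{r/n}+Rr/n)\le C\sqrt{r/n}$. Also $\|W\|_{2,k}\le k^{1/2-1/r}\|W\|_r$. Together with (6), these bounds give
$$\mathbb E\Big\|\frac1n\sum_i\xi_iZ_iZ_i^\top\Big\|_{\mathcal X}\le C,\qquad\mathbb E\|W\|_{2,k}\le C\sqrt\epsilon.\tag{8}$$

We use Talagrand's inequality, combined with symmetrization [BLM, Chapters 11–12]. For a separable class of functions with $|f|\le H$ and $\mathbb Ef^2\le\sigma^2$, with probability at least $1-e^{-\epsilon n}$,
$$\sup_f\Big|\frac1n\sum_i f(Z_i)-\mathbb Ef\Big|\le C\Big(\mathbb E\sup_f\Big|\frac1n\sum_i\xi_if(Z_i)\Big|+\sigma\sqrt\epsilon+H\epsilon\Big).$$
Apply it to two classes:

- $f_M(z)=\min\{z^\top Mz,\,1/\epsilon\}$ for $M\in\mathcal X$. Here $H=\sigma^2=1/\epsilon$ and $\mathbb Ef_M\le1$.
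- $g_v(z)$, the value $\langle v,z\rangle$ clipped to $[-\epsilon^{-1/2},\epsilon^{-1/2}]$, for $k$-sparse unit $v$. Here $H=\epsilon^{-1/2}$ and $\sigma=1$. Since $|g_v(z)-\langle v,z\rangle|\le\sqrt\epsilon\langle v,z\rangle^2$, we have $|\mathbb Eg_v|\le\sqrt\epsilon$.

The contraction principle and (8) give
$$\sup_M\frac1n\sum_if_M(Z_i)\le C_1,\qquad\sup_v\Big|\frac1n\sum_ig_v(Z_i)\Big|\le C_1\sqrt\epsilon$$
for an absolute constant $C_1$.

For each $M$, at most $C_1\epsilon n$ indices have $Z_i^\top MZ_i>1/\epsilon$. The remaining values sum to at most $C_1n$. The minimax theorem therefore gives a single $w\in[0,1]^n$ with
$$\sum_i(1-w_i)\le C_1\epsilon n,\qquad\Big\|\frac1n\sum_iw_iZ_iZ_i^\top\Big\|_{\mathcal X}\le C_1.$$
The set $T=\{i:w_i\ge1/2\}$ has the required size and second moment. Finally,
$$\Big|\frac1n\sum_{i\in T}\langle v,Z_i\rangle\Big|\le\Big|\frac1n\sum_ig_v(Z_i)\Big|+\frac{|T^c|}{n\sqrt\epsilon}+\frac{\sqrt\epsilon}n\sum_{i\in T}\langle v,Z_i\rangle^2\le5C_1\sqrt\epsilon.\qquad∎$$

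### 5.3 The algorithm

In case (b), first average the data in groups of size $g=\lfloor\epsilon_0/\epsilon\rfloor$, and multiply by $\sqrt g$. The covariance remains at most $I$, and at most a $2\epsilon_0$ fraction of the groups are corrupted. Constant error for the rescaled mean gives error $O(\sqrt\epsilon)$ for $\mu$. So in case (b) we may assume $\epsilon=2\epsilon_0$.

Define a truncation function $\psi$ and a scale $R$ as follows.

- In case (a), let $R=\max\{(\nu^qk)^{1/(q-2)},(k\epsilon)^{-1/2}\}$ and $\psi(u)=u\,\mathbf 1\{|u|\le R\}$.
- In case (b), let $R=ke^{\sqrt k}$ and $\psi(u)=u\cos\vartheta(u)$, where
$$\vartheta(u)=\frac\pi2\min\Big\{1,\ \frac{\log_+(|u|/\sqrt k)}{\sqrt k}\Big\}.$$

The algorithm has three steps.

1. Round the median of coordinate $j$ to the nearest integer $\ell_j$.
2. Replace each entry $x_{ij}$ by $y_{ij}=\ell_j+\psi(x_{ij}-\ell_j)$.
3. Run the filter of Lemma 10, with a large absolute constant $C_0$.

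The centers $\ell_j$ depend on the data and on the adversary. We handle this by treating every plausible center as a separate coordinate. Let
$$\mathcal I=\{(j,\ell):j\in[d],\ \ell\in\mathbb Z,\ |\ell-\mu_j|\le3\}.$$
For $X\sim P$ and $\iota=(j,\ell)\in\mathcal I$, put
$$\tilde X_\iota=X_j-\mu_j,\qquad U_\iota=X_j-\ell,\qquad Y_\iota=\ell+\psi(U_\iota)-\mu_j.$$
Each $j$ occurs at most seven times. So $|\mathcal I|\le7d$ and $\mathbb E\,\tilde X\tilde X^\top\preceq7I$. Also $\mathbb EU_\iota^2\le10$.

**Lemma 12.** In both cases,
$$\|\mathbb E\,YY^\top\|_{\mathcal X}\le C,\qquad\|\mathbb EY\|_\infty\le C\sqrt{\epsilon/k},\qquad\|Y\|_\infty\le CR,\qquad\mathbb EY_\iota^4\le CR^2/k.$$

*Proof in case (a).* We have $\|U_\iota\|_{L^q}\le4\nu$ and $\nu^qR^{2-q}\le1/k$. So the difference
$$\tilde X_\iota-Y_\iota=U_\iota\mathbf 1\{|U_\iota|>R\}$$
has second moment at most $256/k$. Cauchy–Schwarz and (6) then give the first bound.

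The same difference has absolute mean at most $256/(kR)\le256\sqrt{\epsilon/k}$, which is the second bound. Finally, $|Y_\iota|\le R+3$, and since $R^2\ge k$,
$$\mathbb EY_\iota^4\le C(1+\nu^qR^{4-q})\le CR^2/k.$$

*Proof in case (b).* The argument adapts the IMS localization formula from spectral theory [Si]. Write $\vartheta_\iota=\vartheta(U_\iota)$, and put
$$A_\iota=\tilde X_\iota\cos\vartheta_\iota,\qquad A'_\iota=\tilde X_\iota\sin\vartheta_\iota.$$
The matrix $\mathbb E\,\tilde X\tilde X^\top-\mathbb E\,AA^\top-\mathbb E\,A'A'^\top$ has entries
$$\mathbb E\big[\tilde X_\iota\tilde X_{\iota'}\big(1-\cos(\vartheta_\iota-\vartheta_{\iota'})\big)\big].$$

Put $r_\iota=\max\{1,|U_\iota|\}$. Then $|\tilde X_\iota|\le4r_\iota$ and
$$|\vartheta_\iota-\vartheta_{\iota'}|\le\frac\pi{2\sqrt k}\,|\log(r_\iota/r_{\iota'})|.$$
Now use $1-\cos x\le x^2/2$, the inequality $rr'\log^2(r/r')\le(r-r')^2$, and $\mathbb Er_\iota^2\le11$. They show that each entry above has magnitude at most $C/k$. Since $\mathbb E\,A'A'^\top\succeq0$, (6) gives $\|\mathbb E\,AA^\top\|_{\mathcal X}\le C$.

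The difference $Y_\iota-A_\iota=(\ell-\mu_j)(1-\cos\vartheta_\iota)$ has second moment at most $9\Pr(|U_\iota|>\sqrt k)\le90/k$. The first bound follows from (6).

Next,
$$|\mathbb EY_\iota|\le\mathbb E\big[|U_\iota|\,\mathbf 1\{|U_\iota|>\sqrt k\}\big]\le10/\sqrt k,$$
which is the second bound because $\epsilon$ is constant. The last two bounds follow from $|Y_\iota|\le3+\sqrt k\,e^{\sqrt k}$ and $\mathbb EY_\iota^2\le C$. ∎

*Completion of the proof.* By Chebyshev's and Hoeffding's inequalities, except with probability $de^{-n/32}$, every coordinate $j$ has at most $3n/8$ clean values farther than 2 from $\mu_j$. On this event $(j,\ell_j)\in\mathcal I$ for all $j$, whatever the adversary does.

Apply Lemma 11 to $Z=Y-\mathbb EY$, rescaled by an absolute constant. In case (a), $kR^2\le(\nu^2k)^{q/(q-2)}+1/\epsilon$ and $\log(2d)\le k\log(ed/k)$. In case (b), $kR^2\le Ce^{3\sqrt k}$. So the stated sample sizes suffice, and the total failure probability is at most $\tau$.

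Delete the corrupted indices from the resulting set $T$. The second-moment bound persists. By Cauchy–Schwarz, $\frac1n\sum_{i\in T}Z_i$ changes by at most $C\sqrt\epsilon$ in $\|\cdot\|_{2,k}$.

For each remaining $i$, the vector $y_i-\mu$ is the restriction of the $i$th copy of $Y$ to the coordinates $\{(j,\ell_j):j\in[d]\}$. Restriction increases neither $\|\cdot\|_{\mathcal X}$ nor $\|\cdot\|_{2,k}$. Also $\|\mathbb EY\|_{2,k}\le C\sqrt\epsilon$ by Lemma 12.

Thus at least $(1-C\epsilon)n$ of the $y_i$ have empirical covariance at most $C$ in $\|\cdot\|_{\mathcal X}$, and empirical mean within $C\sqrt\epsilon$ of $\mu$. For small enough $\epsilon_0$, Lemma 10 applies with $C\epsilon$ in place of $\epsilon$. This proves Theorem 2. ∎
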